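\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cJ}{\mathcal{J}}
\let\le\leqslant
\let\ge\geqslant

\title{Linear transformations between $(\Delta+1)$-colorings,\\ independently of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is non-frozen if some vertex can change its color while the coloring stays proper. How many such changes are needed to go from one non-frozen $(\Delta+1)$-coloring to another, in a connected graph with $n$ vertices and maximum degree $\Delta\ge3$?

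Bousquet, Feuilloley, Heinrich and Rabie proved that $\Delta^{O(\Delta)}n$ changes suffice, and asked whether the dependency on $\Delta$ can be removed. We prove that it can: $O(n)$ changes suffice, with an absolute constant. This follows from a bound for lists of size degree plus one, whose order is optimal for every connected non-complete graph with $\Delta\ge3$.

We then study the leading constant. As $\Delta$ grows, $(2+o(1))n$ changes suffice, which matches the best known bound in terms of $n$ for $\Delta+2$ colors. If the chromatic number is $o(\Delta)$, then $(3/2+o(1))n$ changes suffice, and this is optimal.
\end{abstract}

\section{Introduction}

\subsection{Recoloring with $\Delta+1$ colors}

All colorings in this paper are proper. The \emph{configuration graph} of a graph $G$ has the $k$-colorings of $G$ as vertices, two of them being adjacent when they differ on a single vertex. We write $\dist(\sigma,\eta)$ for the distance between two colorings in this graph. Its isolated vertices are the \emph{frozen} colorings.

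Suppose that $G$ is connected, with $n$ vertices and maximum degree $\Delta\ge3$. For $k\ge\Delta+2$, Cambie, Cames van Batenburg and Cranston~\cite{CCC} proved that all distances are at most $2n$. For $k=\Delta+1$, frozen colorings may exist, but Feghali, Johnson and Paulusma~\cite{FJP} showed that all the other colorings are at distance $O(n^2)$ from each other. Bousquet, Feuilloley, Heinrich and Rabie~\cite{BFHR} obtained the bound $O(\Delta^{c\Delta}n)$ for a constant $c$, and raised the following question.

\begin{question}[\cite{BFHR}]
Are any two non-frozen $(\Delta+1)$-colorings at distance $O(n)$, with a constant that does not depend on $\Delta$?
\end{question}

Our first theorem gives a positive answer. Throughout the paper, the constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every connected graph $G$ with $\Delta\ge3$ and every $k\ge\Delta+1$, any two non-frozen $k$-colorings of $G$ are at distance at most $Cn$.
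\end{theorem}

The order is optimal, since a cyclic permutation of the colors changes every vertex.

\subsection{Lists of size degree plus one}

We prove Theorem~\ref{thm:main} in a more general setting. A \emph{$(\deg+1)$-assignment} gives each vertex $v$ a list $L(v)$ of at least $\deg(v)+1$ colors, and an \emph{$L$-coloring} takes the color of each vertex from its list. A vertex is \emph{tight} if $|L(v)|=\deg(v)+1$, and \emph{slack} otherwise. A \emph{thread} is a connected component of the subgraph induced by the tight vertices of degree at most $2$.

A long thread behaves like a $3$-colored path, for which quadratically many steps can be necessary~\cite{BJLPP}. We show that this is the only obstruction to a linear bound.

\begin{theorem}\label{thm:list}
Let $G$ be a connected graph with a $(\deg+1)$-assignment $L$, in which some vertex is slack or has degree at least $3$. Any two non-frozen $L$-colorings are at distance
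\[O\Big(n+\sum_{T\text{ thread}}|T|^2\Big).\]
\end{theorem}

In particular, the bound is $O(n)$ when the minimum degree is at least $3$. For every connected non-complete graph with $\Delta\ge3$, the bound is attained, up to a constant factor, by the lists $\{1,\dots,\deg(v)+1\}$ (Proposition~\ref{prop:lower}).

\subsection{The leading constant}

The constant given by our proof of Theorem~\ref{thm:main} is large. However, the true constant is small when the degree is large.

\begin{theorem}\label{thm:two}
For every connected graph $G$ with $\Delta\ge3$ and every $k\ge\Delta+1$, any two non-frozen $k$-colorings are at distance at most $\big(2+O(\Delta^{-1/3}\log\Delta)\big)n$.
\end{theorem}

We can do better when the chromatic number $\chi$ is small. Let $\tau$ be the minimum size of a vertex cover of $G$.

\begin{theorem}\label{thm:chi}
For every connected graph $G$ with $\Delta\ge3$ and every $k\ge\Delta+1$, any two non-frozen $k$-colorings are at distance at most $n+\min(n/2,\tau)+O(\chi n/\Delta)$.
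\end{theorem}

This is at most $(3/2+o(1))n$ when $\chi=o(\Delta)$. By~\cite{BKNP}, that covers all graphs of clique number $\Delta^{o(1)}$, for instance triangle-free graphs.

Theorem~\ref{thm:chi} is sharp up to $O(n/\Delta)$ for every bipartite graph, by an example from~\cite{CCC}. Take a $2$-coloring and exchange its two colors. Every vertex must be recolored, and every edge has an endpoint that is recolored twice. So $n+\tau$ steps are needed, which is $3n/2$ for a regular bipartite graph.

Thus the best constant for general graphs lies between $3/2$ and $2$ as $\Delta\to\infty$. We were not able to determine it. To our knowledge, the following is open even with $\Delta+2$ colors.

\begin{question}
Does the bound $(3/2+o(1))n$ hold as $\Delta\to\infty$ without any assumption on $\chi$?
\end{question}

\subsection{Related work}

\paragraph{List recoloring.}
The closest work besides~\cite{BFHR} is that of Cambie, Cames van Batenburg, Cranston, van den Heuvel and Kang~\cite{CCCHK}. They proved the bound $O(n^2)$ under the hypotheses of Theorem~\ref{thm:list}, and we use their result as a local tool. For graphs of minimum degree at least $3$ with a slack vertex, they also sketched a proof of the bound $O(\bar d\,n)$, where $\bar d$ is the average degree. They asked whether the factor $\bar d$ can be removed, and Theorem~\ref{thm:list} answers this question.

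\paragraph{Exact bounds with more colors.}
It was conjectured in~\cite{CCC} that with $\Delta+2$ colors the diameter is at most $n+\mu$, where $\mu$ is the matching number, and in a weaker form that it is at most $n+\tau$. Cames van Batenburg~\cite{CvB} recently disproved both statements. He also proved the bound $3n/2$ for bipartite graphs with $k\ge\Delta+2$. Theorem~\ref{thm:chi} shows that $n+\tau$ is correct up to $o(n)$ when $\chi=o(\Delta)$, even with one color less.

\paragraph{Earlier ideas used here.}
Ladders, and the plan of first spreading non-frozen vertices over the graph, come from~\cite{BFHR}. Fixing one color class at a time, chosen by averaging, is the idea behind the bound $2n$ of~\cite{CCC}. Lifting a recoloring sequence from a subgraph is a standard method~\cite{DFFV}; see~\cite{CWY} for a recent version that restores a connected subgraph at once. Making a vertex slack by giving two of its neighbors the same color goes back to Lov\'asz's proof of Brooks' theorem~\cite{Lov}, and is used in~\cite{FJP,CCCHK}. Storing vertices in a spare palette appears in~\cite{BFHR} for $2\Delta+2$ colors. We do not address the distributed results of~\cite{BFHR}.

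\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:outline}, we derive Theorems~\ref{thm:main} and~\ref{thm:list} from intermediate propositions, which are proved in Sections~\ref{sec:slack} and~\ref{sec:seeds}. Section~\ref{sec:constant} proves Theorems~\ref{thm:two} and~\ref{thm:chi}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and lists.}
Let $G=(V,E)$. For $X\subseteq V$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. All list assignments are $(\deg+1)$-assignments. Hence every partial $L$-coloring extends greedily to the whole graph.

Let $U\subseteq V$ and let $\alpha$ be an $L$-coloring of $G-U$. The \emph{residual lists} $L(v)\setminus\alpha(N(v)\setminus U)$ form a $(\deg+1)$-assignment of $G[U]$. Recoloring $G[U]$ with these lists is the same as recoloring $G$ while keeping $\alpha$ fixed. Slack vertices of $U$ remain slack. A vertex of $U$ also becomes slack if two of its neighbors outside $U$ have the same color.

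\paragraph{Frozen vertices and ladders.}
A color of $L(v)$ is \emph{free} for $v$ if it does not appear on $N[v]$. A vertex is \emph{frozen} if it has no free color, and \emph{recoloring} a vertex means giving it a free color. A slack vertex is never frozen.

\begin{remark}\label{rk:unfreeze}
If $v$ is frozen, then the colors on $N[v]$ are exactly those of $L(v)$, each appearing once. So when a neighbor of $v$ is recolored, its old color becomes free for $v$.
\end{remark}

Consider an induced path in which only the first vertex is non-frozen. By Remark~\ref{rk:unfreeze}, we can recolor the first vertex, and then give each following vertex in turn the old color of its predecessor. As in~\cite{BFHR}, we call this sequence a \emph{ladder}.

\paragraph{The quadratic bound.}
The next statement combines the Key Lemma and the Main Theorem of~\cite{CCCHK}. For Theorem~\ref{thm:main}, we only apply it to graphs with at most $16$ vertices.

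\begin{theorem}[\cite{CCCHK}]\label{thm:quad}
There is a constant $C_0$ with the following property. Let $H$ be a connected graph with a $(\deg+1)$-assignment $L$, in which some vertex is slack or has degree at least $3$. Then any two non-frozen $L$-colorings of $H$ are at distance at most $C_0|V(H)|^2$.
\end{theorem}

\paragraph{Seeds.}
A set of vertices is \emph{alive} in a coloring if it contains a non-frozen vertex. Whether $J$ is alive depends only on the colors of $N[J]$.

\begin{definition}
A \emph{seed} is a set $J$ that consists either of one slack vertex, or of a vertex (the \emph{center}) and three of its neighbors, and such that every $L$-coloring of $G-J$ extends to an $L$-coloring of $G$ in which $J$ is alive. A \emph{packing} is a family of seeds at pairwise distance at least $3$.
\end{definition}

Given a packing $\cJ$, we denote by $\rho(v)$ the distance from $v$ to the closest seed of $\cJ$. We call $v$ \emph{remote} if $\rho(v)\ge5$.

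\section{Outline of the proofs}\label{sec:outline}

Let $G$ and $L$ be as in Theorem~\ref{thm:list}, and assume that a non-frozen $L$-coloring exists. Fix an inclusion-maximal packing $\cJ$.

\paragraph{First step.}
We make all the seeds alive and deal with the remote vertices, which turn out to lie in threads.

\begin{proposition}\label{prop:spread}
Let $\sigma$ be a non-frozen $L$-coloring and let $\eta$ be any $L$-coloring. In $O(n+\sum_T|T|^2)$ steps, we can transform $\sigma$ into a coloring that agrees with $\eta$ on the remote vertices and in which all the seeds of $\cJ$ are alive.
\end{proposition}

\paragraph{Second step.}
The key observation is that a seed that is alive can make way for any change on a neighbor in a constant number of steps, and be alive afterwards. So we may erase the seeds \emph{without removing their colors from any list}. Their neighbors then become slack, and we can use the following bound, which does not involve the degrees.

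\begin{proposition}\label{prop:slack}
Let $H$ be a graph with a $(\deg+1)$-assignment $L$ and with a slack vertex in each component. Let $d(v)$ be the distance from $v$ to the closest slack vertex. Any two $L$-colorings of $H$ are at distance at most
\[\sum_{v\in V(H)}\big(1+(d(v)+1)^2\big).\]
\end{proposition}

When all vertices are slack, this is the bound $2n$ of~\cite{CCC}. Putting the seeds back gives the following.

\begin{proposition}\label{prop:erase}
If two $L$-colorings agree on the remote vertices, and all the seeds of $\cJ$ are alive in both, then they are at distance $O(n)$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:list} and~\ref{thm:main}]
Let $\sigma$ and $\eta$ be non-frozen. Apply Proposition~\ref{prop:spread} to the pairs $(\sigma,\eta)$ and $(\eta,\eta)$, and join the two resulting colorings by Proposition~\ref{prop:erase}. This proves Theorem~\ref{thm:list}. If all the lists are $\{1,\dots,k\}$ with $k\ge\Delta+1\ge4$, then every vertex of degree at most $2$ is slack. There is then no thread, and Theorem~\ref{thm:main} follows.
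\end{proof}

\paragraph{The leading constant.}
Theorem~\ref{thm:list} implies that colorings that differ on few vertices are close in the configuration graph.

\begin{proposition}\label{prop:close}
Let $G$ be connected with $\Delta\ge3$, and let $k\ge\Delta+1$. Two non-frozen $k$-colorings that differ on $z$ vertices are at distance $O(z+n/\Delta)$.
\end{proposition}

For large $\Delta$, we can therefore modify the two colorings on $o(n)$ vertices at negligible cost. For Theorem~\ref{thm:chi}, we use this to obtain a spare palette. For Theorem~\ref{thm:two}, we use it to give every tight vertex many slack neighbors.

\section{Recoloring near slack vertices}\label{sec:slack}

In this section we prove Proposition~\ref{prop:slack}, and we keep its notation.

\begin{lemma}\label{lem:clear}
For every $L$-coloring $\sigma$ and every color $c$, we can reach a coloring that does not use $c$ in at most $\sum_{v\in\sigma^{-1}(c)}(2d(v)+1)$ steps.
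\end{lemma}

\begin{proof}
Let $\Phi$ be the sum of $2d(v)+1$ over the vertices currently colored $c$. It suffices to show that, if $\Phi>0$, then for some $t\ge1$ we can decrease $\Phi$ by at least $t$ in $t$ steps.

Choose a vertex $v$ colored $c$ with $\ell=d(v)$ minimum. Let $v_0,\dots,v_\ell=v$ be a shortest path from a slack vertex to $v$. Since $d(v_j)=j$, none of $v_0,\dots,v_{\ell-1}$ is colored $c$. Let $i$ be the largest index such that $v_i$ is non-frozen; it exists because $v_0$ is slack.

If $i=\ell$, we recolor $v$. Otherwise we perform a ladder on $v_i,\dots,v_\ell$, in $\ell-i+1$ steps. The vertices $v_{i+1},\dots,v_\ell$ receive colors different from $c$, so only $v_i$ can acquire $c$. Hence $\Phi$ decreases by at least $2(\ell-i)\ge\ell-i+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slack}]
We use induction on $|V(H)|$, the empty graph being trivial. Let $\sigma,\eta$ be two $L$-colorings. For each tight vertex $v$, choose as its parent a neighbor $p$ with $d(p)=d(v)-1$. This defines a forest whose roots are the slack vertices. Let $W$ be the set of vertices without a child.

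The paths from the vertices of $W$ to their roots cover $V(H)$. Along the path of $u\in W$, the numbers $2d(v)+1$ add up to $(d(u)+1)^2$. Thus
\[\sum_{v\in V(H)}(2d(v)+1)\le\sum_{u\in W}(d(u)+1)^2 .\]
Set $W_c=W\cap\eta^{-1}(c)$. By averaging, there is a color $c$ such that $W_c\ne\emptyset$ and
\[\sum_{v\in\sigma^{-1}(c)}(2d(v)+1)\le\sum_{u\in W_c}(d(u)+1)^2 .\]
We remove $c$ from the whole graph by Lemma~\ref{lem:clear}, and then give $c$ to the independent set $W_c$. This takes at most $\sum_{u\in W_c}(1+(d(u)+1)^2)$ steps.

The coloring now agrees with $\eta$ on $W_c$, so we pass to $H-W_c$ with the residual lists. No parent has been deleted and slack vertices remain slack. Therefore $d$ does not increase on the remaining vertices, and we conclude by induction.
\end{proof}

\section{Seeds and consequences}\label{sec:seeds}

In this section, $G$ and $L$ are as in Theorem~\ref{thm:list}. Since $G$ is connected and some vertex is in no thread, each thread is a path with one or two neighbors. These neighbors are in no thread. We call a vertex \emph{ordinary} if it is in no thread, that is, if it is slack or has degree at least $3$.

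\subsection{Seeds are everywhere}

\begin{lemma}\label{lem:exist}
If $G$ is not complete, or if $G$ has a non-frozen $L$-coloring, then every ordinary vertex belongs to a seed.
\end{lemma}

\begin{proof}
A slack vertex is a seed by itself. So let $v$ be a tight vertex of degree at least $3$.

We first show that if $x$ has three neighbors $y,z,t$ with $yz\notin E$, then $J=\{x,y,z,t\}$ is a seed. Given a coloring of $G-J$, color $t$ greedily. On the induced path $yxz$, the residual lists have sizes at least $2$, $3$ and $2$. If the list of $y$ has at least three colors, then $y$ is non-frozen in any extension. Otherwise, give $x$ a color outside the list of $y$ and extend greedily. Again $y$ is non-frozen.

If $N[v]$ is not a clique, we apply this with $x=v$. If $N[v]$ is a clique and $G$ is not complete, then some $x\in N(v)$ has a neighbor $z\notin N[v]$. We take $y=v$ and any $t\in N(v)\setminus\{x\}$.

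Finally, suppose that $G$ is complete. Some vertex $u$ has $L(u)\ne L(v)$, as otherwise all colorings are frozen. By Remark~\ref{rk:unfreeze}, the list of a frozen vertex is the set of all the colors in use. So $u$ and $v$ are never both frozen, and any four vertices including $u$ and $v$ form a seed.
\end{proof}

\begin{lemma}\label{lem:local}
Let $U$ be a set that contains a seed and induces a connected subgraph. If two $L$-colorings agree outside $U$, and $U$ is alive in both, then they are at distance at most $C_0|U|^2$.
\end{lemma}

\begin{proof}
The seed provides a slack vertex or a vertex of degree at least $3$ in $G[U]$. Apply Theorem~\ref{thm:quad} to $G[U]$ with the residual lists.
\end{proof}

\subsection{Making all the seeds alive}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Let $v$ be an ordinary vertex. By Lemma~\ref{lem:exist}, it lies in a seed. This seed has diameter at most $2$ and, by maximality, is at distance at most $2$ from a member of $\cJ$. Hence $\rho(v)\le4$. Let $J_v$ be a member of $\cJ$ closest to $v$. Every member of $\cJ$ is of this form, since it contains an ordinary vertex.

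\smallskip\noindent\textbf{The seeds.}
Suppose that a connected set $U$ is alive and contains some $J\in\cJ$. By the definition of a seed, there is a coloring that differs from the current one only on $J$ and in which $J$ is alive. By Lemma~\ref{lem:local}, we can reach it in $C_0|U|^2$ steps. We call this \emph{reviving} $J$. The seeds of $\cJ$ are pairwise non-adjacent, so those that were alive are still alive at the end.

Define an auxiliary graph on $\cJ$ as follows. For ordinary vertices $u$ and $v$, link $J_u$ to $J_v$ if $u$ and $v$ are adjacent, or if they are the two neighbors of a thread $T$. The two seeds then lie in a connected set of size at most $16$, or at most $16+|T|$, respectively. The auxiliary graph is connected because $G$ is, and each thread gives at most one link.

A non-frozen vertex of $\sigma$ is either ordinary or in a thread $T$. So it lies, together with a seed of $\cJ$, in a connected set of size at most $8$ or $8+|T|$. We revive this seed first. We then revive the others along a spanning tree of the auxiliary graph, each from its parent. This takes $O(|\cJ|+\sum_T|T|^2)$ steps.

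\smallskip\noindent\textbf{The remote vertices.}
All remote vertices are in threads. We treat the threads one after the other. Let $R$ be the set of remote vertices of a thread $T$. Define a new coloring by using $\eta$ on $R$, keeping the current colors outside $N[R]$, and extending greedily to $N(R)$.

No vertex of $N(R)$ is remote, because distinct threads are non-adjacent. Moreover, $\rho\ge4$ on $N[R]$. So the other remote vertices keep their colors, and all the seeds of $\cJ$ are alive in the new coloring. The set $N[T]$ contains $N[R]$ and an ordinary vertex. It is therefore contained in a connected set of size at most $|T|+9$ that includes a seed of $\cJ$. By Lemma~\ref{lem:local}, we reach the new coloring in $O(|T|^2)$ steps.
\end{proof}

\subsection{Erasing the seeds}

\begin{proof}[Proof of Proposition~\ref{prop:erase}]
Let $\sigma,\eta$ be the two colorings, let $Y$ be the set of remote vertices, and let $B$ be the union of the seeds of $\cJ$. Give $G'=G-B-Y$ the lists $L'(v)=L(v)\setminus\eta(N(v)\cap Y)$. Then
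\[|L'(v)|\ge\deg_{G'}(v)+|N(v)\cap B|+1 .\]
So the vertices with $\rho(v)=1$ are slack in $G'$, and every vertex of $G'$ is at distance at most $3$ in $G'$ from one of them. By Proposition~\ref{prop:slack}, there is a sequence of at most $17n$ steps from $\sigma$ to $\eta$ in $G'$.

We simulate this sequence in $G$, so that all the seeds of $\cJ$ are alive after each simulated step. Suppose that the next step gives the color $b$ to $u$.
\begin{itemize}
\item If $u$ has no neighbor in $B$, we perform the step as it is. It affects no seed.
\item Otherwise, $u$ is adjacent to exactly one seed $J\in\cJ$, since $\cJ$ is a packing. Giving $b$ to $u$ yields a proper coloring of $G-J$. Extend it to $G$ so that $J$ is alive. By Lemma~\ref{lem:local} with $U=J\cup\{u\}$, we reach this coloring in at most $25C_0$ steps. No other seed of $\cJ$ is adjacent to $U$.
\end{itemize}
At the end, the coloring agrees with $\eta$ outside $B$. Each $J\in\cJ$ is alive both in this coloring and in $\eta$. So Lemma~\ref{lem:local} with $U=J$ gives $J$ its colors in $\eta$ in at most $16C_0$ steps. The total is $O(n)$.
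\end{proof}

\subsection{A matching lower bound}

The quadratic term below comes from the known argument for $3$-colored paths~\cite{BJLPP}.

\begin{proposition}\label{prop:lower}
Let $G$ be connected and not complete, with $\Delta\ge3$, and let $L(v)=\{1,\dots,\deg(v)+1\}$. There are two non-frozen $L$-colorings at distance $\Omega(n+\sum_T|T|^2)$.
\end{proposition}

\begin{proof}
Fix a seed $J$ by Lemma~\ref{lem:exist}, and a non-frozen coloring $\sigma$. Color $G-J$ greedily, by decreasing distance to $J$. Each vertex has an uncolored neighbor when its turn comes, so it has two choices and can avoid its color in $\sigma$. Extending to $J$ gives a non-frozen coloring at distance at least $n-4$ from $\sigma$. As $\sigma$ is not isolated, this proves the bound $\Omega(n)$.

Now, for each thread $T$, let $v_1,\dots,v_m$ be its $m=|T|-2$ inner vertices, when $m\ge2$. They have list $\{1,2,3\}$ and are not in $J$. Set $\sigma'(v_i)\equiv i$ and $\eta'(v_i)\equiv-i\pmod3$, and extend both to non-frozen colorings using $J$.

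For a coloring $\alpha$, let $w_i\in\{-1,1\}$ be congruent to $\alpha(v_{i+1})-\alpha(v_i)$ modulo $3$, and let $\Psi=\sum_{i=1}^{m-1}\min(i,m-i)w_i$. Recoloring $v_i$ with $1<i<m$ exchanges the opposite signs $w_{i-1}$ and $w_i$. Recoloring $v_1$ or $v_m$ flips $w_1$ or $w_{m-1}$. So each step changes $\Psi$ by at most $2$. Since $\Psi$ goes from $\lfloor m^2/4\rfloor$ to $-\lfloor m^2/4\rfloor$, at least $\lfloor m^2/4\rfloor$ steps take place in $T$. Summing over the threads and taking the better of the two bounds proves the statement.
\end{proof}

\section{The leading constant}\label{sec:constant}

In this section, $G$ is connected, $\Delta\ge3$, and all the lists of $G$ are $\{1,\dots,k\}$ with $k\ge\Delta+1$. A tight vertex of $G$ then has degree $\Delta$.

\subsection{Colorings that differ on few vertices}

\begin{proof}[Proof of Proposition~\ref{prop:close}]
Let $Z$ be the set on which the two colorings differ. We build a small set $U\supseteq Z$ to which Theorem~\ref{thm:list} applies.

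Let $S$ be the set of slack vertices, and let $A$ be a maximal set of tight vertices at pairwise distance at least $3$. The closed neighborhoods of the vertices of $A$ are disjoint, so $|A|\le n/\Delta$. Every tight vertex is at distance at most $2$ from $A$.

Start with $B=\emptyset$ if $S\ne\emptyset$, and with $B$ equal to one vertex of $A$ otherwise. While $A\not\subseteq B$, add to $B$ a shortest path from $B\cup S$ to $A\setminus B$. Such a path has length at most $5$. Indeed, on a longer one, the vertex at distance $3$ from $B\cup S$ would be tight. It would then be at distance at most $2$ from a vertex of $A$, necessarily outside $B$, which gives a shorter path. So in the end $|B|\le6|A|$.

Form $U_0$ by adding to $B$ the set $Z$ and one non-frozen vertex of each coloring, and by joining each tight vertex so added to $A$ with a path of length at most $2$. Form $U$ by adding three neighbors of each tight vertex of $U_0$. Then $|U|=O(z+n/\Delta)$.

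Give $G[U]$ the residual lists, which are the same for both colorings. If $S\ne\emptyset$, every component of $G[U]$ contains a slack vertex. If $S=\emptyset$, then $G[U]$ is connected, has a vertex of degree at least $3$, and is alive in both colorings. In both cases, Theorem~\ref{thm:list} applies to each component.

No vertex of $U_0$ is in a thread of $G[U]$, and every vertex of $U\setminus U_0$ has a neighbor in $U_0$. So each thread has at most two vertices, and $O(|U|)$ steps suffice.
\end{proof}

\subsection{Graphs of small chromatic number}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Let $\sigma,\eta$ be the two colorings. By averaging, there is a set $P$ of $\chi$ colors such that $A=\sigma^{-1}(P)\cup\eta^{-1}(P)$ has at most $2\chi n/k$ vertices. Let $\gamma$ be a coloring of $G$ with the colors of $P$.

If $k=\Delta+1$, then $G$ is not complete, so $\chi\le\Delta$ by Brooks' theorem. In that case a vertex of degree $\Delta$ has two neighbors with the same color in $\gamma$, and we add these two neighbors to $A$.

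Let $\sigma'$ and $\eta'$ be obtained from $\sigma$ and $\eta$ by using $\gamma$ on $A$. They are proper, because $\sigma$ and $\eta$ use no color of $P$ outside $A$. They are non-frozen, thanks to the two added vertices if $k=\Delta+1$. By Proposition~\ref{prop:close}, both $\dist(\sigma,\sigma')$ and $\dist(\eta,\eta')$ are $O(\chi n/\Delta)$.

Up to reversing the order of the colors, the set $M=\{v\notin A:\sigma(v)<\eta(v)\}$ has at most $n/2$ vertices. We go from $\sigma'$ to $\eta'$ in three phases.
\begin{enumerate}
\item Give each $v\in M$ the color $\gamma(v)$.
\item Give each $v\notin A\cup M$ the color $\eta(v)$, in increasing order of $\sigma(v)$.
\item Give each $v\in M$ the color $\eta(v)$.
\end{enumerate}
At all times, a vertex with a color of $P$ has its color in $\gamma$, so the first phase is valid. In the second phase, a vertex $v$ that changes color satisfies $\eta(v)<\sigma(v)$. Any neighbor $u\notin A\cup M$ with $\sigma(u)=\eta(v)$ has thus already received the color $\eta(u)\ne\eta(v)$. In the third phase, every vertex has its color in $\eta$ or a color of $P$, so there is no conflict either. This takes at most $n+|M|\le3n/2$ steps.

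Alternatively, let $M$ consist of the vertices outside $A$ of a minimum vertex cover. The vertices of the second phase then have all their neighbors in $A\cup M$, and we use at most $n+\tau$ steps.
\end{proof}

\subsection{Creating many slack neighbors}

We turn to Theorem~\ref{thm:two}. By Proposition~\ref{prop:slack} and Theorem~\ref{thm:main}, we may assume that $k=\Delta+1$ and that $\Delta$ is larger than any fixed constant. As a non-frozen coloring exists, $G$ is not complete. We set
\[q=\Delta^{-1/3}\qquad\text{and}\qquad K=q\Delta/4 .\]

\begin{lemma}\label{lem:template}
There are disjoint sets $X,S\subseteq V$ with $|X|+|S|\le15qn$, and a $k$-coloring $\gamma$ of $G[X]$, with the following property. In $G-X$ with the residual lists, all the vertices of $S$ are slack, and every tight vertex has at least $K$ neighbors in $S$. The same holds after any permutation of the colors of $\gamma$.
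\end{lemma}

\begin{proof}
By Brooks' theorem, $G$ has a $\Delta$-coloring $\gamma$. If $v$ has degree $\Delta$, let $P(v)$ be a pair of neighbors of $v$ with the same color in $\gamma$. Otherwise let $P(v)=\emptyset$.

Put each vertex in a set $S_0$ independently with probability $q$. Let $F=\bigcup_{s\in S_0}P(s)$ and $S=S_0\setminus F$. Let $X'$ be the set of vertices of degree $\Delta$ that are outside $S$ and have fewer than $K$ neighbors in $S$. We take $X=F\cup X'$ and restrict $\gamma$ to $X$.

Each $s\in S$ is slack in $G-X$, because $P(s)\subseteq X$. A tight vertex of $G-X$ has degree $\Delta$ in $G$ and is neither in $S$ nor in $X'$, so it has at least $K$ neighbors in $S$. Neither fact depends on the names of the colors.

It remains to bound the sizes. We have $\mathbb E|S|\le qn$, $\mathbb E|F|\le2qn$ and $\mathbb E|S_0\cap F|\le2q^2n$. A vertex of $X'$ has fewer than $2K$ neighbors in $S_0$, or more than $K$ neighbors in $S_0\cap F$. By Chebyshev's inequality, the first event has probability at most $4/(q\Delta)\le4q$. The second holds for at most $\Delta|S_0\cap F|/K$ vertices, which is at most $8qn$ in expectation. Hence $\mathbb E(|X|+|S|)\le15qn$.
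\end{proof}

\subsection{Keeping most vertices non-frozen}

\begin{lemma}\label{lem:random}
Let $X$, $S$ and $\gamma$ be as in Lemma~\ref{lem:template}, and let $H=G-X$ with the residual lists $L$. Any two $L$-colorings of $H$ are at distance at most $2n+O(qn\log\Delta)$.
\end{lemma}

\begin{proof}
Let $\eta$ be the target coloring and let $W=V(H)\setminus S$. We denote by $f$ the current number of frozen vertices of $H$.

If a tight vertex $v$ is non-frozen, then it has a neighbor whose color is outside $L(v)$, or two neighbors with the same color. We call such a set of at most two neighbors a \emph{certificate} of $v$. As long as no vertex of the certificate is recolored, $v$ remains non-frozen, even if $v$ itself is recolored.

\smallskip\noindent\textbf{Decreasing $f$.}
We claim that if $f>qn$, then recoloring a single vertex of $S$ decreases $f$ by at least $K/30$. Fix a certificate for each tight non-frozen vertex. Recoloring $s\in S$ unfreezes all the frozen neighbors of $s$, by Remark~\ref{rk:unfreeze}. It can only freeze vertices whose certificate contains $s$. The net decreases, summed over all the choices of $s$, therefore amount to at least $Kf-2n$. This is at least $qKn/2$, since $qK\ge4$ for large $\Delta$. As $|S|\le15qn$, the claim follows.

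\smallskip\noindent\textbf{The process.}
There are $k$ stages, each made of the following operations.
\begin{enumerate}
\item While $f>qn$, recolor a vertex of $S$ as in the claim.
\item Choose a color $c$ uniformly at random among those not chosen at an earlier stage.
\item Recolor all the non-frozen vertices colored $c$. They form an independent set, so these steps do not interfere.
\item Consider in turn each remaining vertex $w$ colored $c$. If $w$ is still frozen, recolor a uniformly random neighbor of $w$ in $S$, which unfreezes $w$. Then recolor $w$.
\item Give the color $c$ to all the vertices of $W\cap\eta^{-1}(c)$.
\end{enumerate}
In operation~4, the chosen neighbor cannot take $c$, because it is adjacent to $w$. So $c$ is absent from $H$ before operation~5, which is thus valid. A vertex of $W$ is \emph{active} until the end of the stage of its target color, and it is never recolored afterwards.

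After the last stage, the coloring agrees with $\eta$ on $W$. We finish in $2|S|$ steps by applying Proposition~\ref{prop:slack} to $H[S]$, in which all vertices are slack.

\smallskip\noindent\textbf{The cost of operations 3--5.}
Let $h=\sum_{j=1}^k1/j=O(\log\Delta)$, and consider the stage at which $j$ colors remain to be chosen. Given everything that precedes operation~2, each vertex has color $c$ with probability at most $1/j$.

The expected number of active vertices is $|W|j/k$. So in expectation, at most $|W|/k$ vertices of $W$ and at most $|S|/j$ vertices of $S$ are recolored because they have color $c$. Since $f\le qn$ after operation~1, the expected number of random neighbors recolored in operation~4 is at most $qn/j$. Operation~5 takes $|W|$ steps over the whole process. In total, operations 3--5 take at most
\[2|W|+(|S|+qn)h\le2n+16qnh\]
steps in expectation.

\smallskip\noindent\textbf{The cost of operation 1.}
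Consider the same stage, and fix the certificates just before operation~2. A vertex $x$ is recolored during operations 3--5 only if its color is $c$, or its target color is $c$, or a neighbor of color $c$ selects it in operation~4. The probability of this is at most
\[\frac2j+\frac{\Delta}{jK}\le\frac{3\Delta}{jK}.\]
Hence the expected number of vertices that become frozen during these operations is at most $6n\Delta/(jK)$. Over all the stages, it is at most $6n\Delta h/K$.

Initially $f\le n$, and each step of operation~1 decreases $f$ by at least $K/30$. The expected number of such steps is therefore at most
\[\frac{30}{K}\Big(n+\frac{6n\Delta h}{K}\Big)=O\Big(\frac{nh}{q^2\Delta}\Big)=O(qnh),\]
where we used $q^3\Delta=1$. Some outcome of the process is no longer than the expectation, which proves the lemma.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:two}}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
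Let $\sigma,\eta$ be non-frozen, and take $X$, $S$ and $\gamma$ from Lemma~\ref{lem:template}. Permute the colors of $\gamma$ uniformly at random. For $\alpha\in\{\sigma,\eta\}$, let $Y_\alpha$ be the set of vertices $v\notin X$ that have a neighbor $x\in X$ with $\gamma(x)=\alpha(v)$. Then $\mathbb E|Y_\alpha|\le|X|\Delta/k\le|X|$. Fix a permutation for which $|Y_\sigma|+|Y_\eta|\le2|X|$.

Define $\alpha'$ by using $\gamma$ on $X$, using $\alpha$ outside $X\cup Y_\alpha$, and extending greedily to $Y_\alpha$. For large $\Delta$, the graph $G-X$ is not empty. By Lemma~\ref{lem:template} it then has a slack vertex, so $\alpha'$ is non-frozen. Proposition~\ref{prop:close} gives $\dist(\alpha,\alpha')=O(qn)$.

Finally, $\sigma'$ and $\eta'$ both agree with $\gamma$ on $X$. By Lemma~\ref{lem:random}, they are at distance at most $2n+O(qn\log\Delta)$. Adding the three distances completes the proof.
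\end{proof}

\end{document}
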